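# Every curve is a spectral curve in some Weyl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finitely generated commutative algebras of dimension one that embed in a Weyl algebra: they are the coordinate rings of all integral curves with one place at infinity. We also show that the function field of every algebraic variety, and even its skew field of differential operators, embeds in a Weyl skew field. In the first Weyl algebra we construct, in every genus, maximal commutative subalgebras whose spectral curves are Brill–Noether general. These curves are given explicitly by derivatives of the Painlevé I tau function.

## 1. Introduction

Let $A_n$ be the Weyl algebra of differential operators with polynomial coefficients on $\mathbb C^n$, and let $D_n$ be its skew field of fractions.

Commuting ordinary differential operators are classified by vector bundles on a pointed spectral curve [K]. In rank one the coefficients are expressed by theta functions. In higher rank they are governed by the Krichever–Novikov equations for the motion of the bundle [KN1, KN2], which those papers solve in rank two and genus one. Higher rank allows something that rank one does not: a curve of positive geometric genus can carry operators with *polynomial* coefficients. Dixmier [D] found the first example, and [KN2] asks for its difference analogue. The basic question is which curves carry such operators.

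**Previous results.**

- In $A_1$, every elliptic curve occurs (see [MZ]), and so does the general curve of genus two [DM].
- Mironov [Mi] found hyperelliptic examples in every genus. Further hyperelliptic families, with a bounded number of parameters, are in [Mo, O]. Difference analogues are in [MM].
- Ivlev [I] found rank two operators with trigonal curves of genus three.
- The skew field of differential operators on a curve of positive genus does not embed in $D_1$ [BIR].
- Function fields of genus one embed in free skew fields. Derksen and Volčič ask whether those of all curves do [DV, Question 5.4].

To our knowledge, the general curve of genus $g$ was not known to occur in any $A_n$ or $D_n$ for any $g\ge3$. Nor do we know of an earlier curve of gonality greater than three in $A_1$.

**New results.** The first theorem answers the question completely when the number of variables is not prescribed.

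**Theorem A.** *A finitely generated commutative $\mathbb C$-algebra of Krull dimension one embeds in some Weyl algebra if and only if it is a domain with exactly one place at infinity.*

*More precisely, let $\Gamma$ be any smooth projective curve of genus $g\ge1$, let $P\in\Gamma$, and put $n=36g-24$. There are a polynomial vector field $\delta$ on $\mathbb C^n$ and an embedding*
$$\mathcal O(\Gamma\setminus P)\hookrightarrow \mathbb C[t_1,\dots,t_n][\delta]\subset A_n .$$
*A function with a pole of order $d$ at $P$ goes to an operator of order $2d$ in $\delta$ with constant leading coefficient.*

Write $\mathcal D(X)$ for the ring of differential operators on $X$.

**Theorem B.**

1. *For every smooth projective curve $\Gamma$ and every $P\in\Gamma$, the ring $\mathcal D(\Gamma\setminus P)$ embeds in a Weyl algebra.*
2. *For every smooth irreducible affine complex variety $X$, the skew field $\operatorname{Frac}\mathcal D(X)$ embeds in some $D_n$. In particular, every finitely generated field extension of $\mathbb C$ is a subfield of some $D_n$.*

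Thus the genus obstruction of [BIR] disappears when more variables are allowed. In this noncommutative sense every variety is unirational.

For one variable we have an explicit result. Put
$$h=p^2-q^3-tq,\qquad \mathfrak D=\partial_t+2p\,\partial_q+(3q^2+t)\,\partial_p,\qquad f_0=1,\quad f_{j+1}=(\mathfrak D+h)f_j .$$
So $f_1=h$, $f_2=h^2-q$ and $f_3=h^3-3hq-2p$. Along solutions of the Painlevé I equation $q''=6q^2+2t$ we have $f_j=\tau^{(j)}/\tau$, where $\tau'/\tau=h$.

**Theorem C.** *Let $g\ge1$, fix $t,c_0,\dots,c_{g-1}\in\mathbb C$, and put $f=f_g+\sum_{j<g}c_jf_j\in\mathbb C[q,p]$.*

1. *The plane curve $f=0$ is an open subset of $\Gamma\setminus P$, where $\Gamma$ is an integral projective curve of arithmetic genus $g$, $P$ is a smooth point, and $\mathcal O(\Gamma\setminus P)$ is isomorphic to a maximal commutative subalgebra of $A_1$ of rank two. The common eigenfunctions at $(q,p)$ are the solutions of*
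$$\psi''=\frac{\psi'}{x-q}+\Big(x^3+tx+h-\frac{p}{x-q}\Big)\psi. \tag{1}$$
2. *For $g\ge2$ and general parameters, $\Gamma$ is smooth and has no $g^r_d$ with negative Brill–Noether number. In particular it has the maximal gonality $\lfloor (g+3)/2\rfloor$. The nonconstant operators have orders $2g+2,\,2g+4,\dots$. These curves form a $(g+1)$-dimensional family in $\mathcal M_g$.*

We do not decide whether the general curve of genus $g\ge3$ occurs in $A_1$ itself.

For Theorem A we do not solve the Krichever–Novikov equations. We regard them as a vector field on a moduli space of bundles and lift that field to an affine space. The lift is polynomial because we construct a map from the affine space that has no critical points and avoids the theta divisor. Theorem B adds a connection along the curve. Theorem C rests on an acyclic vector bundle on the Painlevé I surface.

## 2. Smooth morphisms from affine space

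In this section $k$ is algebraically closed of characteristic zero.

We use the following theorem of Kaliman [Ka] and Srinivas [S]. If $W$ is a smooth affine $k$-scheme of dimension at most $d$ and $N\ge 2d+2$, then any two closed embeddings $W\to\mathbb A^N$ differ by an automorphism of $\mathbb A^N$. Such a $W$ embeds in $\mathbb A^{2d+1}$. Hence, for $N\ge2d+3$, an automorphism moves any closed copy of $W$ into $\{x_1=x_2=0\}$.

**Lemma 2.1.** *If $W\subset\mathbb A^N$ is closed, $\dim W\le d$ and $N\ge3d+3$, there is a smooth morphism $\mathbb A^{N+d+1}\to\mathbb A^N\setminus W$.*

*Proof.* First consider
$$\beta(x,y,w)=(u,\;x+uw),\qquad u=1+x+x^2y.$$
If $u=0$ then $x\neq0$, so $\beta$ misses the origin. The form $du$ never vanishes, and
$$du\wedge d(x+uw)=x^2\,dy\wedge dx+u\,du\wedge dw$$
never vanishes either. So $\beta:\mathbb A^3\to\mathbb A^2\setminus0$ is smooth.

Now use induction on $d$, starting with $d=-1$ and $W=\emptyset$. Give $W$ its reduced structure. By induction there is a smooth morphism $\alpha:\mathbb A^{N+d}\to\mathbb A^N\setminus\operatorname{Sing}W$. The closed subscheme $\alpha^{-1}(W)$ is smooth of dimension at most $2d$, and $N+d\ge4d+3$. After an automorphism it lies in $\{x_1=x_2=0\}$. Then $\alpha\circ(\beta\times\mathrm{id})$ is as required. ∎

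**Proposition 2.2.** *Let $Z$ be a nonempty smooth algebraic space of pure dimension $e\ge1$. Suppose that finitely many $\mathbb G_a$-actions $\phi_1,\dots,\phi_r$ have velocity fields $\nu_i$ spanning every tangent space. Then there is a smooth morphism $\mathbb A^{4e}\to Z$.*

Composing flows is Gromov's method of sprays; compare [Ku]. Here we also need to remove all critical points.

*Proof.* For a morphism $\pi_m:\mathbb A^m\to Z$, let $W_m^j$ be the closed set where $\dim\operatorname{coker}d\pi_m\ge j$. We construct $\pi_m$ for every $m$ so that
$$\dim W^j_m\le e-j\qquad(1\le j\le e). \tag{2}$$
For $m=0$ take any point of $Z$.

Given $\pi_m$, choose a point on each irreducible component $C$ of each $W_m^j\setminus W_m^{j+1}$ with $j\ge1$. For general constants $a_i$, the vector $\sum a_i\nu_i$ lies outside the image of $d\pi_m$ at all these finitely many points. Put
$$\pi_{m+1}(y,s)=\phi_1(a_1s)\cdots\phi_r(a_rs)\,\pi_m(y).$$
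Each $\phi_i(a_is)$ is an automorphism, so the corank at $(y,s)$ is at most the corank at $y$. It is strictly smaller at $(y,0)$ when $y$ is a chosen point. Thus $W_{m+1}^j$ lies in the union of $W_m^{j+1}\times\mathbb A^1$ and proper closed subsets of the sets $C\times\mathbb A^1$. This proves (2) for $m+1$.

Finally apply Lemma 2.1 to $W^1_{3e}\subset\mathbb A^{3e}$ with $d=e-1$, and compose with $\pi_{3e}$. ∎

## 3. Proof of Theorem A

### 3.1. Necessity

Let $R\subset A_n$ be commutative, finitely generated and of dimension one. It is a domain. Minus the total degree on $A_n$ defines a valuation of $\operatorname{Frac}R$ that is negative on every nonconstant element of $R$. This valuation belongs to a place $P$ at infinity.

Suppose there is another place $Q$ at infinity. Riemann–Roch gives a nonconstant function that has poles only at $Q$ and lies in the conductor of $R$ in its normalization. This function belongs to $R$ and has no pole at $P$, a contradiction.

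For sufficiency we may replace $R$ by its normalization. Genus zero is trivial, so it remains to prove the second assertion of the theorem.

### 3.2. A versal family over affine space

We work over an algebraically closed field $k$ of characteristic zero. Let $\Gamma$ have genus $g\ge1$, let $z\in k(\Gamma)$ be a local parameter at $P$, and put $B=\mathcal O(\Gamma\setminus P)$.

Let $\mathcal E$ be a rank two bundle with trivialized determinant, and write $\mathcal E'=\mathcal E((g-1)P)$. Call $\mathcal E$ *good* if $H^0(\mathcal E')=0$. Then $H^1(\mathcal E')=0$ by Riemann–Roch. Good bundles exist: take $\mathcal L\oplus\mathcal L^{-1}$ with $\mathcal L$ general of degree zero. They are semistable, since a line subbundle of positive degree would give a section of $\mathcal E'$.

Fix a reduced divisor $\Delta$ of degree $2g-1$ containing $P$. Let $Z$ be the moduli stack of good bundles with a frame of determinant one at each point of $\Delta$. It is open in the smooth stack of framed $SL_2$-bundles. Semistability gives $\operatorname{Hom}(\mathcal E,\mathcal E(-\Delta))=0$, so its objects have no nontrivial automorphisms. Thus $Z$ is a smooth algebraic space with a universal bundle. Its tangent spaces are $H^1(\operatorname{ad}\mathcal E(-\Delta))$, of dimension $e=9g-6$.

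**Lemma 3.1.** *$Z$ satisfies the hypothesis of Proposition 2.2.*

*Proof.* We construct Hecke modifications that preserve goodness. Fix $y\in\Delta$, a local parameter $w$ at $y$, and a trivialization of $\mathcal O((g-1)P)$ near $y$. Fix also a nonzero vector in $k^2$. Through the frame it determines a vector $v\in\mathcal E|_y$.

Since $\mathcal E'$ has no cohomology, there is a unique $\sigma\in H^0(\mathcal E'(y))$ such that $\tilde v=w\sigma$ has value $v$ at $y$. On the completed stalk $\widehat{\mathcal E}_y$ define
$$N(m)=\det(\tilde v,m)\,\tilde v,\qquad u_s=1+sN/w .$$
Then $N^2=0$, $\det u_s=1$ and $u_s\tilde v=\tilde v$. Let $\mathcal E_s$ equal $\mathcal E$ away from $y$ and have completed stalk $u_s\widehat{\mathcal E}_y$ at $y$. Transport the frame at $y$ by $u_s$.

We have $u_s\widehat{\mathcal E}_y\subset\widehat{\mathcal E}_y+k\,\tilde v/w$. So any global section of $\mathcal E_s'$ is a multiple of $\sigma$. But $u_s^{-1}\sigma=\sigma$ has a pole at $y$, so $\sigma$ is not a section of $\mathcal E'_s$. Hence $\mathcal E_s$ is good for every $s$.

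The construction works in families. For the new framed bundle, $\sigma$ and $N$ are unchanged, and $u_su_{s'}=u_{s+s'}$. We therefore have a $\mathbb G_a$-action on $Z$. Up to sign, its velocity is the image of $N/w$ under the coboundary map
$$H^0\big(\operatorname{ad}\mathcal E(\Delta)/\operatorname{ad}\mathcal E(-\Delta)\big)\longrightarrow H^1(\operatorname{ad}\mathcal E(-\Delta)). \tag{3}$$

At each $y\in\Delta$ take the three actions given by the vectors $(1,0)$, $(0,1)$, $(1,1)$. Their nilpotents $N|_y$ span $\mathfrak{sl}_2$. Take also the three unipotent groups of frame changes generated by these nilpotents. The corresponding elements span the source of (3).

The cokernel of (3) is $H^1(\operatorname{ad}\mathcal E(\Delta))$, which is dual to $H^0(\operatorname{ad}\mathcal E\otimes K_\Gamma(-\Delta))$. This vanishes because $\mathcal E$ is semistable and $\deg K_\Gamma(-\Delta)<0$. ∎

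Put $n=4e=36g-24$ and $F=k[t_1,\dots,t_n]$. Pull back the universal bundle along a smooth morphism $\mathbb A^n\to Z$. We obtain a family $\mathcal E$ of good bundles on $\Gamma_F$, framed at $P$, whose Kodaira–Spencer map
$$\operatorname{Der}_kF\longrightarrow H^1(\Gamma_F,\operatorname{ad}\mathcal E(-P)) \tag{4}$$
is surjective at every closed point. It is therefore a surjection of $F$-modules.

### 3.3. The operators

Put $B_F=B\otimes_kF$. Let $M$ be the projective $B_F$-module of sections of $\mathcal E$ away from $P$. Extend the frame at $P$ to a formal basis $e_0,e_1$ of determinant one. Then
$$M\subset V=F((z))e_0\oplus F((z))e_1 .$$
Define $e_j$ for all integers $j$ by $e_{j+2}=z^{-1}e_j$. Let $V_j$ consist of the series $\sum_{i\le j}a_ie_i$ with $a_i\in F$. The vanishing of the cohomology of $\mathcal E'$ says that
$$V=M\oplus V_{2g-1}. \tag{5}$$
Put
$$\mathfrak g=\mathfrak{sl}_2(F((z))),\qquad \mathfrak g_j=\{U\in\mathfrak g: UV_i\subset V_{i+j}\text{ for all }i\}.$$
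Let $\Lambda\in\mathfrak g_1$ be the shift $e_j\mapsto e_{j+1}$. Note that $z\,\mathfrak{sl}_2(F[[z]])\subset\mathfrak g_{-1}$.

A *lift* of a derivation $\theta$ of $B_F$ is an additive map $\xi:M\to M$ that satisfies $\xi(bm)=\theta(b)m+b\,\xi(m)$ and annihilates the given generator of $\bigwedge^2M$. Lifts exist: use projectivity of $M$, then subtract a scalar to meet the last condition. Two lifts differ by an element of $\mathfrak{sl}(M)$.

Extend $\eta\in\operatorname{Der}_kF$ to $B_F$ by $\eta(B)=0$. A lift of $\eta$ acts on $V$ as $\eta+U$, where $\eta$ acts on coefficients and $U\in\mathfrak g$. Up to sign, the Kodaira–Spencer class of $\eta$ is the class of $U$ in
$$\mathfrak g\big/\big(\mathfrak{sl}(M)+z\,\mathfrak{sl}_2(F[[z]])\big)=H^1(\Gamma_F,\operatorname{ad}\mathcal E(-P)).$$
So surjectivity of (4) gives:

> $(*)$ For every $U\in\mathfrak g$, some $\eta\in\operatorname{Der}_kF$ has a lift $\eta+U'$ with $U'\equiv U \pmod{\mathfrak g_{-1}}$.

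The next lemma is the algebraic form of Krichever's construction [K]. It holds equally after replacing $F$ by any domain containing it.

**Lemma 3.2.** *Suppose $\delta\in\operatorname{Der}_kF$ has a lift $\xi=\delta+U$ with $U\in\Lambda+\mathfrak g_0$. Then $\delta\ne0$, and $M$ is free of rank one over the ring of differential operators $F[\delta]$, with $\delta$ acting by $\xi$. The action of $B$ on $M$ gives an embedding $B\hookrightarrow F[\delta]$.*

*Proof.* By (5) there is $\psi\in M$ with $\psi\equiv e_{2g}\pmod{V_{2g-1}}$. Then
$$\xi^j\psi\equiv e_{2g+j}\pmod{V_{2g+j-1}}.$$
By (5) again, the elements $\xi^j\psi$ form an $F$-basis of $M$. Thus $M$ is free on $\psi$ over the Ore extension $F[\xi;\delta]$.

For $b\in B$ define $L_b$ by $b\psi=L_b\psi$. Since $B$ commutes with $F$ and $\xi$, the map $b\mapsto L_b$ is an injective homomorphism. If $\delta$ were zero, $B$ would embed in a commutative polynomial ring over $\operatorname{Frac}F$ with nonconstant image. This would give a nonconstant map from a line to a curve of genus $g\ge1$, which is impossible. So $\delta\neq0$. Its powers then have distinct orders as differential operators, and $F[\xi;\delta]\cong F[\delta]$. ∎

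Apply $(*)$ with $U=\Lambda$, and then Lemma 3.2. If $b=az^{-d}+\cdots$, then $b\psi$ has leading term $ae_{2g+2d}$. Hence $L_b=a\delta^{2d}+\cdots$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We add a connection along $\Gamma$ and make $\delta$ an isomonodromic flow, in the sense of [JM]. Let $k$ be a finitely generated extension of $\mathbb C$ over which the curve, the parameter $z$ and the family of §3.2 are defined. Both (5) and $(*)$ hold over $k$, since they can be checked after extending scalars. For part 1, take $k=\mathbb C$.

### 4.1. Adding a connection

Fix a large integer $m\ge2$. Let $\mathcal B$ be the bundle on $\Gamma_F$ that equals $\operatorname{ad}\mathcal E\otimes\Omega^1_{\Gamma/k}$ away from $P$ and has lattice $z^{-m}\mathfrak g_0\,dz$ at $P$. By Serre vanishing, $H^1(\mathcal B)=0$. Therefore $M$ has an $F$-linear $SL_2$-connection $\nabla$ along $\Gamma\setminus P$ with
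$$\nabla_{\partial_z}=\partial_z+\Psi,\qquad \Psi\in z^{-m}(\Lambda+\mathfrak g_0). \tag{6}$$
Choose generators $\beta_1,\dots,\beta_r$ of the $F$-module $H^0(\mathcal B)$. Replace $F$ by $F[s_1,\dots,s_r]$ and $\nabla$ by $\nabla+\sum s_i\beta_i$, keeping the notation. Then $F$ is still a polynomial ring, and (5), (6) and $(*)$ still hold.

Let $\theta$ be a $\mathbb C$-derivation of $B_F$ that preserves $F$, and put $\eta=\theta|_F$. On Laurent expansions, $\theta=\eta+\theta(z)\partial_z$. Indeed, the two sides agree on $F$ and on $z$, and $B_F$ is algebraic over the field these generate. So a lift $\xi$ of $\theta$ can be written uniquely as
$$\xi=\theta(z)\nabla_{\partial_z}+\eta+U_\xi,\qquad U_\xi\in\mathfrak g .$$
For $\chi\in\operatorname{Der}_FB_F$, the expression $[\xi,\nabla_\chi]-\nabla_{[\theta,\chi]}$ is $B_F$-linear in $\chi$. It defines a curvature $\Phi_\xi\in\mathfrak{sl}(M)\otimes_B\Omega^1_{B/k}$, whose expansion at $P$ is
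$$\Phi_\xi=[\eta+U_\xi,\ \partial_z+\Psi]\,dz=\big(\eta\Psi-\partial_zU_\xi+[U_\xi,\Psi]\big)\,dz. \tag{7}$$
Call $\xi$ *admissible* if $\Phi_\xi=0$ and $U_\xi\in\mathfrak g_1$. Let $\mathfrak d$ be the Lie algebra of $\mathbb C$-derivations of $B$ that preserve $k$.

**Lemma 4.1.** *For $\theta\in\mathfrak d$ and $c\in\{0,1\}$, some extension of $\theta$ to $B_F$ has an admissible lift $\xi$ with $U_\xi\in c\Lambda+\mathfrak g_0$.*

*Proof.* Extend $\theta$ by letting it kill the variables of $F$, and choose a lift. Adding a lift supplied by $(*)$, we arrange that $U_\xi\in cz^m\Psi+\mathfrak g_{-1}$.

Each of the three terms in (7) now lies in $z^{-m}\mathfrak g_0=\mathfrak g_{2m}$:

- $\eta\Psi$ does, because $\eta\Lambda=0$;
- $\partial_zU_\xi$ lies in $\mathfrak g_3$;
- $[U_\xi,\Psi]$ lies in $[\mathfrak g_{-1},\mathfrak g_{2m+1}]$.

Hence $\Phi_\xi=\sum a_i\beta_i$ with $a_i\in F$. The natural lift of $\partial/\partial s_i$ has $U=0$ and curvature $\beta_i$. So $\xi-\sum a_i\,\partial/\partial s_i$ is admissible. ∎

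Take $k=\mathbb C$, $\theta=0$ and $c=1$. We get a lift as in Lemma 3.2 that commutes with $B$ and with every $\nabla_\chi$, $\chi\in\operatorname{Der}B$. Thus $\mathcal D(\Gamma\setminus P)$ acts by endomorphisms of the free rank one $F[\delta]$-module $M$. This gives a homomorphism
$$\mathcal D(\Gamma\setminus P)\to F[\delta]^{\rm op}\subset A_N^{\rm op}\cong A_N,$$
where $N$ is the number of variables of $F$. It is injective because its source is simple. Genus zero is trivial, so part 1 is proved.

### 4.2. Derivations of the ground field

For a finitely generated field $K/\mathbb C$, let $\mathcal D(K)$ be its ring of $\mathbb C$-linear differential operators, and put $Q(K)=\operatorname{Frac}\mathcal D(K)$. The ring $\mathcal D(K)$ is simple. It is isomorphic to its opposite by the formal adjoint.

**Proposition 4.2.** *With $\mathbb F=\operatorname{Frac}F$, there is an embedding $Q(k(\Gamma))\hookrightarrow Q(\mathbb F)$.*

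*Proof.* Extend scalars from $F$ to $\mathbb F$. The admissible lifts form an $\mathbb F$-vector space $\mathfrak n$. It is closed under commutators, because by (7) the condition $\Phi_\xi=0$ says that $\eta+U_\xi$ commutes with $\nabla_{\partial_z}$.

*Step 1: removing redundant directions.* The leading part of an element of $\mathfrak g_j$ has the form $e_i\mapsto a_ie_{i+j}$. It commutes with $\Lambda$ only if it is a multiple of $\Lambda^j$. So the leading term of (7) shows that every $\xi\in\mathfrak n$ satisfies
$$U_\xi\in c(\xi)\Lambda+\mathfrak g_0\quad\text{for some }c(\xi)\in\mathbb F.$$

Let $\mathfrak n_0$ consist of the $B$-linear $\xi\in\mathfrak n$ with $c(\xi)=0$. We claim that $\xi\mapsto\eta$ embeds $\mathfrak n_0$ in $\operatorname{Der}_k\mathbb F$. A nonzero element of the kernel would be some $U\in\mathfrak{sl}(M)\cap\mathfrak g_0$ with $\partial_zU=[U,\Psi]$. Its leading part is then a nonzero multiple of $\Lambda^j$, and $j<0$ because $U$ is traceless. So $\det U$ is a nonzero function that is regular away from $P$ and vanishes at $P$. This is impossible.

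We can therefore choose a subset $T$ of the variables of $F$ such that $\xi\mapsto(\eta(y))_{y\in T}$ is an isomorphism $\mathfrak n_0\to\mathbb F^T$. Then
$$\mathfrak n'=\{\xi\in\mathfrak n:\eta(y)=0\text{ for all }y\in T\}$$
is a Lie subalgebra, and $\mathfrak n=\mathfrak n'\oplus\mathfrak n_0$.

Project the lifts of Lemma 4.1 to $\mathfrak n'$. We obtain:

- a $B$-linear $\xi_*\in\mathfrak n'$ with $c(\xi_*)=1$, lifting some $\delta\in\operatorname{Der}_k\mathbb F$;
- for each $\theta\in\mathfrak d$, a unique $\xi_\theta\in\mathfrak n'$ that induces $\theta$ on $B$ and has $c(\xi_\theta)=0$.

Let $\eta_\theta$ be the derivation of $\mathbb F$ induced by $\xi_\theta$. For $\theta\in\operatorname{Der}_kB$, uniqueness gives $\xi_\theta=\nabla_\theta$ and $\eta_\theta=0$. The $B$-linear elements of $\mathfrak n'$ are exactly $\mathbb F\xi_*$. Consequently
$$[\xi_\theta,\xi_*]\in\mathbb F\xi_*,\qquad [\xi_\theta,\xi_{\theta'}]-\xi_{[\theta,\theta']}\in\mathbb F\xi_* . \tag{8}$$

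*Step 2: the embedding.* By Lemma 3.2, the module
$$\widetilde M=\mathcal D(\mathbb F)\otimes_{\mathbb F[\delta]}M$$
is free of rank one over $\mathcal D(\mathbb F)$. For $b\in B$ and $\theta\in\mathfrak d$ define endomorphisms of $\widetilde M$ by
$$\rho(b)(L\otimes\mu)=L\otimes b\mu,\qquad \rho(\theta)(L\otimes\mu)=L\otimes\xi_\theta\mu-L\eta_\theta\otimes\mu .$$
The Leibniz rule and the first relation in (8) show that $\rho(\theta)$ is well defined. The same formula applied to an element of $\mathbb F\xi_*$ gives zero. So the second relation in (8) and the Leibniz rule give
$$[\rho(\theta),\rho(\theta')]=\rho([\theta,\theta']),\qquad[\rho(\theta),\rho(b)]=\rho(\theta b).$$
Moreover $\rho$ is injective on $B$ and is $B$-linear on $\operatorname{Der}_kB$.

Regard $\operatorname{End}\widetilde M\cong\mathcal D(\mathbb F)^{\rm op}$ as a subring of $Q(\mathbb F)$. Then $\rho$ extends to $K=k(\Gamma)$. Choose $0\ne\theta_0\in\operatorname{Der}_kB$. Since $B$ is smooth over $k$, a commuting basis of $\operatorname{Der}_{\mathbb C}k$ lifts to elements $\theta_1,\dots,\theta_l\in\mathfrak d$.

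The elements $\theta_0,\dots,\theta_l$ form a $K$-basis of $\operatorname{Der}_{\mathbb C}K$, and their brackets lie in $\operatorname{Der}_kB$. Hence the $K$-linear extension of $\theta_i\mapsto\rho(\theta_i)$ respects brackets. It defines a homomorphism $\mathcal D(K)\to Q(\mathbb F)$. This is injective by simplicity, so it extends to $Q(K)$. ∎

We prove part 2 by induction on the transcendence degree $d$ of $K=\mathbb C(X)$. The case $d=0$ is trivial.

Choose a subfield $k_0\subset K$ of transcendence degree $d-1$. The compositum $K\bar k_0$ is the function field of a curve over $\bar k_0$. Choose a finite cover $\Gamma$ of this curve with positive genus, and apply §3.2. All the data descend to a finite extension $k$ of $k_0$, which we take large enough that $K\subset k(\Gamma)$.

Derivations extend uniquely to finite extensions, so $Q(K)\subset Q(k(\Gamma))$. By induction $Q(k)\subset D_n$ for some $n$. Since $\mathbb F$ is a field of rational functions in $N$ variables over $k$,
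$$Q(K)\subset Q(k(\Gamma))\hookrightarrow Q(\mathbb F)=\operatorname{Frac}\big(Q(k)\otimes_{\mathbb C} A_N\big)\subset D_{n+N}.$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

We use Okamoto's surface for Painlevé I [Ok] and its standard linear system [JM]. Our curves are analogues of the tangential covers of [TV] and the Du Val curves of [ABFS]. Lemma 5.2 was suggested by Rains's derived equivalences for noncommutative surfaces [R]. The proofs below use no results from these papers.

### 5.1. The surface

We introduce a parameter $\hbar$, which equals $1$ except in the degeneration of §5.4. Let $U\subset\mathbb A^3$ be the surface
$$v=1+t\sigma^4v^2-\hbar\sigma^5v^3+u\sigma^6v^3 .$$
The function $v$ is a unit on $U$. Glue $\{\sigma\neq0\}\subset U$ to $\{pq\neq0\}\subset\mathbb A^2$ by
$$q=\frac1{\sigma^2v},\qquad p=\frac1{\sigma^3v},\qquad\text{so that}\qquad \sigma=\frac qp,\quad h=u-\frac\hbar\sigma .$$
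The result is a smooth irreducible surface $Y$. It is separated, because $\sigma^{-1}=\sigma vq$ shows that the coordinate rings of the charts generate that of the overlap. The complement of $\mathbb A^2$ is the affine line $E=\{\sigma=0\}$ with coordinate $u$. The completion along $E$ has ring $\mathbb C[u][[\sigma]]$, and $v=1+O(\sigma^4)$.

Give $\sigma$ weight $-1$ and $u$ weight $2$. The terms of highest weight in $v,q,p,h$ are $1,\sigma^{-2},\sigma^{-3},u$. The ring $\mathbb C[q,p]$ has the basis
$$r_{ij}=h^iq^ap^\epsilon,\qquad i,a\ge0,\quad\epsilon\in\{0,1\},\quad j=2a+3\epsilon\in\{0,2,3,\dots\}.$$
The leading term of $r_{ij}$ is $u^i\sigma^{-j}$.

For general $\hbar$, put $\mathfrak D=\hbar\partial_t+2p\partial_q+(3q^2+t)\partial_p$ and $f_{j+1}=(\hbar\mathfrak D+h)f_j$.

**Lemma 5.1.** *Each $f_j$ has at most a simple pole along $E$, and is monic of degree $2j$ in $p$.*

*Proof.* Regard $t$ as a variable. Direct computation gives
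$$\mathfrak Dh=-\hbar q,\qquad \mathfrak D\sigma=2-3/v-t\sigma^4v=-1+O(\sigma^4),\qquad \mathfrak Du=O(\sigma^2).$$
So $\mathfrak D$ is regular along $E$. If $G$ is regular along $E$, then
$$(\hbar\mathfrak D+h)\frac G\sigma=\frac{\hbar\mathfrak DG+uG}{\sigma}-\hbar G\,\frac{\mathfrak D\sigma+1}{\sigma^2}$$
has at most a simple pole. The first claim follows by induction.

The derivation $\mathfrak D$ raises the weight of each $r_{ij}$ by at most one, and does not raise the weight of a power of $h$. By induction, $f_j-h^j$ is a combination of basis elements of weight at most $2j-2$. The degree in $p$ of a basis element is at most its weight. This gives the second claim. ∎

Thus $f$ is a section of $\mathcal O_Y(E)$. Let $\Gamma^\circ\subset Y$ be its zero scheme. It is given by $f=0$ on $\mathbb A^2$ and by $\sigma f=0$ on $U$.

### 5.2. An acyclic bundle

Take $\hbar=1$. On $\mathbb A^2\times\mathbb A^1_x$ consider the free module with basis $\psi,\varphi$, on which $\partial=\partial_x$ acts by
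$$\psi'=p\psi+(x-q)\varphi,\qquad \varphi'=(x^2+qx+q^2+t)\psi-p\varphi. \tag{9}$$
Eliminating $\varphi$ gives (1). In the coordinates of $U$, equation (1) reads
$$\psi''=-\frac{\sigma^2v}{1-x\sigma^2v}\,\psi'+\Big(x^3+tx+u+\frac{x\sigma v}{1-x\sigma^2v}\Big)\psi. \tag{10}$$
Use $\psi,\psi'$ as a basis on the neighbourhood $\{x\sigma^2v\ne1\}$ of $E\times\mathbb A^1$. This extends the module to a rank two bundle $\mathcal V$ on $Y\times\mathbb A^1$. By (9) and (10), the algebra $A_1=\mathbb C[x][\partial]$ acts on $\mathcal V$ and commutes with $\mathcal O_Y$. The section $\psi$ is global.

**Lemma 5.2.** *All cohomology groups of $\mathcal V(-E)$ vanish.*

*Proof.* The divisor $E\times\mathbb A^1$ and its complement are both affine. So the cohomology is the kernel and cokernel of the principal part map
$$\mathbb C[x,q,p]\,\psi\oplus\mathbb C[x,q,p]\,\varphi\ \longrightarrow\ \frac{\mathbb C[x,u]((\sigma))}{\sigma\,\mathbb C[x,u][[\sigma]]}\otimes\langle\psi,\psi'\rangle .$$
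The target has the $\mathbb C[x]$-basis $u^i\sigma^{-j}\psi,\ u^i\sigma^{-j}\psi'$ with $i,j\ge0$.

Give $x,\psi,\psi'$ the weights $0,0,3$. Then
$$\varphi=\frac{\psi'-p\psi}{x-q}=\sigma^{-1}\psi-\sigma^2\psi'+(\text{lower weight}).$$
The images of the basis elements of the source therefore have these leading terms:
$$\begin{aligned}
r_{ij}\psi&\mapsto u^i\sigma^{-j}\psi &&(j\neq1),\\
r_{i0}\varphi&\mapsto u^i\sigma^{-1}\psi,\\
r_{ij}\varphi&\mapsto u^i\sigma^{-j-1}\psi-u^i\sigma^{2-j}\psi' &&(j\ge2).
\end{aligned}$$
They form a homogeneous basis of the target. Weights in the target are nonnegative, so induction on the weight shows that the map is bijective. ∎

Let $C$ be the zero scheme of any nonzero section of $\mathcal O_Y(E)$. The exact sequence
$$0\to\mathcal V(-E)\to\mathcal V\to\mathcal V|_{C\times\mathbb A^1}\to0$$
shows that restriction $H^0(\mathcal V)\to H^0(\mathcal V|_{C\times\mathbb A^1})$ is an isomorphism of $A_1$-modules.

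First take $C=E$, and put $H=\partial^2-x^3-tx$. On $E$, equation (10) says $H\psi=u\psi$. The $\mathbb C[x]$-basis $H^i,\partial H^i$ of $A_1$ therefore sends $\psi$ to the basis $u^i\psi,u^i\psi'$ of the sections on $E\times\mathbb A^1$. So $H^0(\mathcal V)$ is free over $A_1$ on $\psi$. Now take $C=\Gamma^\circ$. We conclude that
$$M:=H^0(\mathcal V|_{\Gamma^\circ\times\mathbb A^1})\quad\text{is free over }A_1\text{ on the generator }\psi. \tag{11}$$

### 5.3. Proof of part 1

**The curve is affine.** Near $E$ put $s=\sigma\sqrt v$. Then $q=s^{-2}$ and $p=s^{-3}+\frac t2s-\frac12s^2+O(s^3)$, so
$$p\,dq=\big(-2s^{-6}-ts^{-2}+s^{-1}+\text{holomorphic}\big)\,ds .$$
A complete irreducible curve in $Y$ would have to meet $E$, and would not equal $E$. On its normalization, $p\,dq$ would have positive residue at each point over $E$ and no other poles. This contradicts the residue theorem. So $\Gamma^\circ$ has no complete component and is affine.

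**The embedding.** Put $B=\mathcal O(\Gamma^\circ)$. The module $M$ is projective of rank two over $B[x]$, hence faithful over $B$. By (11), the rule $b\psi=L_b\psi$ defines an embedding $B\hookrightarrow A_1$. By §3.1, $B$ is a domain with one place at infinity. Adding a smooth point $P$ at that place gives the integral projective curve $\Gamma$.

**Orders.** For $b\neq0$ put $\deg b=\dim B/bB$, the order of the pole at $P$. The module $A_1/A_1L_b\cong M/bM$ is free of rank $2\deg b$ over $\mathbb C[x]$. Hence $L_b$ has order $2\deg b$. Since this module is finitely generated over $\mathbb C[x]$, some left multiple of $L_b$ is monic. So $L_b$ has constant leading coefficient.

The common eigenfunctions at a point with maximal ideal $\mathfrak m$ are the solutions of the $A_1$-module $M/\mathfrak mM$. They are given by (1), or by (10) at points of $E$. In particular the rank is two.

**Genus.** The arithmetic genus $\gamma$ of $\Gamma$ is the number of gaps in the semigroup $\{\deg b\}$. The space $M/xM$ has the basis $\partial^j\psi$, $j\ge0$. In this basis $b\psi$ and $b\psi'$ have leading indices $2\deg b$ and $2\deg b+1$. So $B\psi+B\psi'$ has codimension $2\gamma$ in $M/xM$.

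On the other hand, at $x=0$ the sections $\psi,\psi'$ form a basis on $U$, while $\psi'=p\psi-q\varphi$ on $\mathbb A^2$. So the same codimension equals $\dim\mathbb C[q,p]/(f,q)$. By Lemma 5.1 this is $2g$. Hence $\gamma=g$.

**Maximality.** An operator commuting with every $L_b$ gives, by right multiplication, an endomorphism $S$ of $M$ commuting with $A_1$ and $B$.

Each connection $M/\mathfrak mM$ is irreducible over $\mathbb C(x)$. Otherwise (1) or (10) would give a rational solution of a Riccati equation
$$y'+y^2=O(x^{-1})\,y+x^3+O(x)\qquad(x\to\infty),$$
and $y^2$ would have degree three at infinity. So $S$ is a scalar on each $M/\mathfrak mM$. Since $B$ is reduced, $S=\frac12\operatorname{tr}S\in B[x]$. As $S$ commutes with $\partial$, it lies in $B$. This proves part 1.

### 5.4. Proof of part 2

The sections $f_0,f_1$ of $\mathcal O_Y(E)$ have no common zero, because $f_0$ vanishes only on $E$ and $\sigma f_1|_E=-1$. By Bertini's theorem the general $\Gamma$ is smooth.

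Now set $t=1$, choose general $h_1,\dots,h_g$, and define the $c_j$ by
$$h^g+\sum_{j<g} c_jh^j=\prod_{i=1}^g(h-h_i).$$
Let $\hbar$ vary. The curves $\Gamma^\circ$ form a flat family, being a relative Cartier divisor in the smooth family of surfaces $Y$.

The scaling $(q,p,t,\hbar)\mapsto(\lambda^2q,\lambda^3p,\lambda^4t,\lambda^5\hbar)$ extends to the surfaces and multiplies $f_j$ by $\lambda^{6j}$. So each fibre with $\hbar\neq0$ is a curve from part 1. As $\hbar$ and the $h_i$ vary we obtain a dense set of parameters $(t,c)$. In particular the general fibre is smooth.

At $\hbar=0$ we have $f_j=h^j$ and $h=u$. The equation on $U$ becomes $\sigma\prod(u-h_i)=0$. The special fibre is thus the nodal curve
$$E\cup E_1\cup\dots\cup E_g .$$
Here $E_i$ is the complete elliptic curve $p^2=q^3+q+h_i$. The $E_i$ are pairwise disjoint, and each meets $E$ transversally in one point.

Compactify the family and perform semistable reduction with the marked point $P$. Near the complete curves $E_i$ the family is already nodal, so only base change is needed there. The limit therefore has $g$ elliptic tails, and $P$ lies on none of them. Since the total genus is $g$, the remaining components form a tree of smooth rational curves.

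We use the following theorem of Eisenbud and Harris [EH, Theorem 1.1]. On a tree of rational curves with $g$ elliptic tails, the ramification weight of any limit $g^r_d$ at a smooth point of a rational component is at most
$$\rho=g-(r+1)(g-d+r).$$
In particular there is no limit $g^r_d$ with $\rho<0$.

Linear series specialize to limit linear series. So the general $\Gamma$ has no $g^r_d$ with $\rho<0$. The canonical series has $\rho=0$, so it is unramified at $P$. Thus the positive pole orders at $P$ are $g+1,g+2,\dots$, which gives the stated orders of the operators.

Finally, the closure of our family in $\overline{\mathcal M}_g$ is irreducible of dimension at most $g+1$. Its boundary has dimension at least $g$, because the $j$-invariants of the $E_i$ vary independently. Hence the family has dimension exactly $g+1$. This proves Theorem C. ∎

### 5.5. Examples

The operators are computed from the identities
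$$H\psi=h\psi+\varphi,\qquad H\varphi=h\varphi+(2x+q)\psi,$$
which follow from (9).

For $f=h-c$ we get $L_q=(H-c)^2-2x$. At $t=0$ this is Dixmier's operator.

For $f=f_2+c$ the curve is $p^2=(h^2+c)^3+t(h^2+c)+h$, of genus two for general $t,c$. The first two operators are
$$L_6=H^3-6xH+3cH,\qquad L_8=H^4-8xH^2-8\,\partial H+2cH^2-4t-3c^2 ,$$
where $\partial H$ is the product of operators. Their eigenvalues are $b=4p+4h^3+6ch$ and $2hb$.

Let $T$ be the shift in a discrete variable $n$. The standard embedding $\partial\mapsto T$, $x\mapsto nT^{-1}$ turns every algebra of Theorem C into a commutative algebra of difference operators with coefficients polynomial in $n$. So the difference analogues of Dixmier's operators asked for in [KN2] exist with Brill–Noether general spectral curves of every genus.
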